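\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mr}{Main Result}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tM}{\tilde{M}}

\title{Multiplicative Gray stability via characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact groupoids, Gray stability, multiplicative distributions.}
\subjclass[2020]{53D35, 22A22, 58H15}

\begin{document}

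\begin{abstract}
  We give a short, self-contained proof of the Gray stability theorem of
  Angulo, Salazar and Sepe for compact contact groupoids. It rests on the
  fact that the characteristic vectors of a multiplicative hyperplane
  distribution are closed under products and inverses.
\end{abstract}

\maketitle

\section*{Introduction}

A {\bf contact groupoid} is a Lie groupoid with a contact structure that is
compatible with the multiplication. Such groupoids are the global
counterparts of Jacobi structures (see, e.g., \cite{CS}). By {\bf Gray
stability}, every path of contact structures on a closed manifold comes from
an isotopy (see \cite{Gray} and \cite[Theorem 2.2.2]{Geiges}). Angulo, Salazar
and Sepe showed in \cite[Theorem 3.1]{AngSalSep} that, for contact groupoids,
the isotopy can be taken to consist of automorphisms. The purpose of this
paper is to give a simpler proof of their theorem (see Corollary
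\ref{cor:main}).

\begin{mr}
  Let $\{H_\tau\}$ be a smooth family of multiplicative contact structures on
  a compact Lie groupoid $G$. Then there is a smooth family $\{\Phi_\tau\}$
  of Lie groupoid automorphisms of $G$ such that $\Phi_0=\mathrm{id}$ and
  $d\Phi_\tau(H_\tau)=H_0$ for every $\tau$.
\end{mr}

The contact structures need not be co-orientable and, unlike in
\cite{AngSalSep}, the base need not be connected. Our argument is unchanged if
the groupoid structure also varies with $\tau$ (see Theorem \ref{thm:main}).
It therefore proves \cite[Corollary 3.2]{AngSalSep} as well, without the
rigidity theorem for compact Lie groupoids of \cite{CMS,dHF} that is used
there. Compactness serves only to integrate a vector field, and it can be
weakened (see Theorem \ref{thm:noncompact}).

\begin{introthm}
  The Main Result holds for every Lie groupoid that is generated by a compact
  subset, in particular for every source-connected Lie groupoid over a compact
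  base.
\end{introthm}

The only earlier proof of the Main Result that we know of is the one in
\cite{AngSalSep}. In the co-orientable case, it first normalizes the contact
forms, using the vanishing of the differentiable cohomology of proper
groupoids \cite{Crainic}. It then shows that Moser's vector field is
multiplicative, using invariance properties of the Reeb vector field and a
sign-twisted cotangent groupoid. The remaining case is reduced to this one by
constructing a fourfold cover of $G$ and checking equivariance under
$\mathbb{Z}_2\times\mathbb{Z}_2$.

We integrate the same vector field, but need none of these steps. The family
$\{H_\tau\}$ defines a multiplicative hyperplane distribution on $G\times I$.
Moser's vector field is the {\em unique} characteristic vector field $Z$ of
this distribution that projects to $\partial_\tau$. Products and inverses of
characteristic vectors are characteristic (Proposition \ref{prop:K}), so
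uniqueness gives
\[
  Z_g^{-1}=Z_{g^{-1}}\qquad\text{and}\qquad Z_gZ_h=Z_{gh},
\]
the latter whenever $Z_g$ and $Z_h$ are composable. Applied to $g^{-1}g$ and
$hh^{-1}$, these identities show that $Z_g$ and $Z_h$ are composable as soon as
$g$ and $h$ are. Hence the flow of $Z$ respects the multiplication.

Several ingredients of this argument are known, and we reprove them below. The
description of Gray's isotopy by characteristics is classical (see, e.g.,
\cite{Severa}, and the contact connections of \cite{Lerman}). Equation
\eqref{eq:curv} is a local form of the multiplicativity of the curvature of a
multiplicative distribution (see \cite{CSS,MTV}), and Proposition
\ref{prop:K} is modeled on the properties of kernels of multiplicative 2-forms
(see \cite{BCWZ}). Flows of multiplicative vector fields are studied in
\cite{MX} and are used to trivialize deformations in \cite{CMS}. Our
contribution is to observe that these facts give multiplicativity of $Z$
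directly, with no hypothesis on the groupoid.

\subsection*{Outline}
Section \ref{sec:groupoids} deals with characteristic vectors, first on
manifolds and then on Lie groupoids. Section \ref{sec:def} attaches the vector
field $Z$ to a deformation, and Section \ref{sec:gray} proves the Main Result.
Section \ref{sec:noncompact}, which is not needed for that proof, treats
non-compact groupoids.

\subsection*{Conventions}
All manifolds, including spaces of arrows, are Hausdorff and without boundary.
We fix an open interval $I\subseteq\R$ with $0\in I$. References to
\cite{AngSalSep} follow the numbering of the arXiv version.

\section{Contact groupoids}\label{sec:groupoids}

In this section we fix terminology and prove Proposition \ref{prop:K}, on which
the rest of the paper depends. Our reference for Lie groupoids is \cite{Mack}.

\subsection{Characteristic vectors}

Let $D$ be a hyperplane distribution on a manifold $N$. A {\bf defining form}
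for $D$ is a 1-form $\alpha$ on an open subset of $N$ whose kernel is $D$
there. Such forms exist near every point.

\begin{definition}
  A vector $v\in D_x$ is {\bf characteristic} if $d\alpha(v,v')=0$ for all
  $v'\in D_x$, where $\alpha$ is a defining form near $x$. We write $K(D)$ for
  the set of characteristic vectors. If they all vanish, $D$ is a {\bf contact
  structure}.
\end{definition}

Since $d(f\alpha)$ and $f\,d\alpha$ agree on $D$, the set $K(D)$ does not
depend on the choice of defining forms. In particular, a diffeomorphism that
preserves $D$ preserves $K(D)$.

\begin{lemma}\label{lem:flow}
  The local flow $\varphi^r$ of a vector field $Z$ with values in $K(D)$
  preserves $D$.
\end{lemma}

\begin{proof}
  For a defining form $\alpha$, the form $\mathcal{L}_Z\alpha=\iota_Zd\alpha$
  vanishes on $D$, so it equals $\mu\alpha$ for some function $\mu$. Hence
  $(\varphi^r)^*\alpha=\exp\big(\int_0^r\mu\circ\varphi^{r'}dr'\big)\,\alpha$
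  at every point whose trajectory stays in the domain of $\alpha$ up to time
  $r$. Any compact piece of a trajectory can be cut into finitely many pieces
  that each lie in such a domain.
\end{proof}

\subsection{Multiplicative distributions}

Let $G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$, unit
map $u(x)=1_x$, inversion $i$ and multiplication $m:G^{(2)}\to G$. Here
$G^{(2)}$ is the manifold of pairs $(g,h)$ with $s(g)=t(h)$, and its two
projections to $G$ are $\pr_1$ and $\pr_2$. Differentiating the structure maps
gives the tangent groupoid $TG\rightrightarrows TM$. Two vectors $v,w$ are
composable if $ds(v)=dt(w)$, that is, if $(v,w)$ is tangent to $G^{(2)}$. We
write $vw:=dm(v,w)$ and $v^{-1}:=di(v)$.

\begin{definition}
  A distribution $D\subseteq TG$ is {\bf multiplicative} if
  $D\rightrightarrows TM$ is a Lie subgroupoid of $TG\rightrightarrows TM$. If
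  $D$ is also a contact structure, $(G,D)$ is a {\bf contact groupoid}.
\end{definition}

We use only the following two properties of a multiplicative distribution. The
second holds because the source and target of $D$ are fiberwise linear
submersions.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} $D$ is closed under products and inverses.
\item\label{M2} The maps $ds:D_g\to T_{s(g)}M$ and $dt:D_g\to T_{t(g)}M$ are
  onto for every $g\in G$.
\end{enumerate}

\begin{proposition}\label{prop:K}
  If $D$ is a multiplicative hyperplane distribution on $G$, then $K(D)$ is
  closed under products and inverses.
\end{proposition}

\begin{proof}
  Inversion is a diffeomorphism that preserves $D$, so it preserves $K(D)$.

  Fix $(g,h)\in G^{(2)}$ and defining forms $\alpha_1,\alpha_2,\alpha_3$ near
  $g$, $h$ and $gh$ respectively. By \ref{M2}, any vector on $G$ can be
  composed, on either side, with a vector of $D$ at any composable arrow.
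  Taking the first vector outside $D$, we see that the forms
  $\pr_1^*\alpha_1$ and $\pr_2^*\alpha_2$ on $G^{(2)}$ are pointwise linearly
  independent. Their common kernel consists of the composable pairs of vectors
  of $D$, and $m^*\alpha_3$ vanishes on these by \ref{M1}. Thus, near $(g,h)$,
  \[
    m^*\alpha_3=a_1\,\pr_1^*\alpha_1+a_2\,\pr_2^*\alpha_2
  \]
  for smooth functions $a_1,a_2$. Take the exterior derivative and evaluate it
  on two composable pairs $(v,w),(v',w')\in D_g\times D_h$. The terms
  containing $da_1$ and $da_2$ vanish, leaving
  \begin{equation}\label{eq:curv}
    d\alpha_3(vw,v'w')=a_1\,d\alpha_1(v,v')+a_2\,d\alpha_2(w,w').
  \end{equation}
  If $v$ and $w$ are characteristic, the right hand side is zero. Moreover,
  every $z\in D_{gh}$ is of the form $v'w'$: by \ref{M2} we can choose
  $w'\in D_h$ with $ds(w')=ds(z)$, and then $v':=z(w')^{-1}$ lies in $D_g$ by
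  \ref{M1}. Hence $vw\in D_{gh}$ is characteristic.
\end{proof}

\section{Deformations of contact groupoids}\label{sec:def}

In this section we encode a family of contact groupoids by a single hyperplane
distribution, following \cite[Section 2]{AngSalSep}, and we determine its
characteristic vectors.

\subsection{Deformations}

\begin{definition}\label{def:deformation}
  A {\bf deformation} of a contact groupoid $(G,H)$ over $M$ consists of
  \begin{itemize}[leftmargin=*]
  \item a Lie groupoid structure on $\tG=G\times I$ over $\tM=M\times I$ whose
    source and target commute with the projections to $I$, and
  \item a multiplicative hyperplane distribution $\tH$ on $\tG$,
  \end{itemize}
  such that $H_\tau:=\tH\cap TG_\tau$ is a contact structure on the subgroupoid
  $G_\tau:=G\times\{\tau\}$ for every $\tau$, and $(G_0,H_0)=(G,H)$.
\end{definition}

We denote the projection by $p:\tG\to I$. It satisfies
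\begin{equation}\label{eq:p}
  p\circ i=p\qquad\text{and}\qquad p\circ m=p\circ\pr_1=p\circ\pr_2.
\end{equation}
In \cite[Definition 2.13]{AngSalSep} one also asks that $\partial_\tau$ lie in
$\tH$, which we do not need.

\begin{example}\label{ex:family}
  Let $\{H_\tau\}_{\tau\in I}$ be a smooth family of multiplicative contact
  structures on a fixed Lie groupoid $G$. Give $G\times I$ the product
  structure $(g,\tau)(h,\tau)=(gh,\tau)$ and set
  $\tH_{(g,\tau)}:=(H_\tau)_g\oplus T_\tau I$. The tangent groupoid has product
  $(v,c\,\partial_\tau)(w,c\,\partial_\tau)=(vw,c\,\partial_\tau)$, so $\tH$ is
  multiplicative and we obtain a deformation of $(G,H_0)$. If $H_\tau=H$ for
  all $\tau$, this is the {\bf constant} deformation $(G\times I,H\oplus TI)$.
\end{example}

\begin{definition}
  A deformation $(\tG,\tH)$ of $(G,H)$ is {\bf trivial} if there is a Lie
  groupoid isomorphism $\tilde\Phi(g,\tau)=(\Phi_\tau(g),\tau)$ from $\tG$ to
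  the constant deformation with $\Phi_0=\mathrm{id}$ and
  $d\tilde\Phi(\tH)=H\oplus TI$.
\end{definition}

\subsection{The Gray vector field}

\begin{lemma}\label{lem:Z}
  Let $(\tG,\tH)$ be a deformation. At each $g\in\tG$ there is exactly one
  vector $Z_g\in K(\tH)$ with $dp(Z_g)=1$, and it depends smoothly on $g$.
\end{lemma}

\begin{proof}
  The kernel of $dp$ on $\tH$ is $H_\tau$, which has corank one in $\tH$. So we
  can choose locally a section $Y$ of $\tH$ with $dp(Y)=1$, and a defining form
  $\alpha$ for $\tH$. The vectors of $\tH$ on which $dp$ equals $1$ are the
  vectors $Y+X$ with $X\in H_\tau$. Since $d\alpha$ is non-degenerate on
  $H_\tau$, the linear equation
  \begin{equation}\label{eq:moser}
    d\alpha(Y+X,\cdot\,)|_{H_\tau}=0
  \end{equation}
  has a unique solution $X\in H_\tau$, which is smooth. The vector $Z:=Y+X$ is
  characteristic, because $d\alpha(Z,Z)=0$ and $\tH=H_\tau\oplus\R Z$.
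\end{proof}

We call $Z$ the {\bf Gray vector field} of the deformation. In Example
\ref{ex:family}, taking $Y=\partial_\tau$ turns \eqref{eq:moser} into Moser's
equation $(\dot\alpha_\tau+\iota_Xd\alpha_\tau)|_{H_\tau}=0$.

\section{Multiplicative Gray stability}\label{sec:gray}

In this section we prove the following theorem, which contains the Main Result.

\begin{theorem}\label{thm:main}
  Every deformation of a compact contact groupoid is trivial.
\end{theorem}

Applying it to Example \ref{ex:family} and restricting $\tilde\Phi$ to each
$G_\tau$, we obtain the following.

\begin{corollary}\label{cor:main}
  For every smooth family $\{H_\tau\}_{\tau\in I}$ of multiplicative contact
  structures on a compact Lie groupoid $G$, there is a smooth family
  $\{\Phi_\tau\}_{\tau\in I}$ of automorphisms of $G$ with
  $\Phi_0=\mathrm{id}$ and $d\Phi_\tau(H_\tau)=H_0$ for all $\tau\in I$.
\end{corollary}

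The main step does not involve compactness.

\begin{proposition}\label{prop:mult}
  Let $Z$ be the Gray vector field of a deformation $(\tG,\tH)$, and let
  $\gamma,\eta$ be integral curves of $Z$ defined on the same interval
  containing $0$. Then the pointwise inverse $\gamma^{-1}$ is an integral
  curve. If $\gamma(0)$ and $\eta(0)$ are composable, then $\gamma$ and $\eta$
  are composable at all times, and $\gamma\eta$ is an integral curve.
\end{proposition}

\begin{proof}
  By Proposition \ref{prop:K} and \eqref{eq:p}, the set of characteristic
  vectors on which $dp$ equals $1$ is closed under products and inverses. By
  Lemma \ref{lem:Z}, this set has exactly one element at each point. Therefore
  \begin{equation}\label{eq:Z}
    Z_g^{-1}=Z_{g^{-1}},\qquad\text{and}\qquad
    Z_gZ_h=Z_{gh}\ \text{ if }\ ds(Z_g)=dt(Z_h).
  \end{equation}
  The first identity shows that $\gamma^{-1}$ is an integral curve. A vector is
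  always composable with its inverse, so \eqref{eq:Z} also gives
  \[
    Z_{1_{s(g)}}=Z_g^{-1}Z_g=du(ds(Z_g)),\qquad
    Z_{1_{t(g)}}=Z_gZ_g^{-1}=du(dt(Z_g)).
  \]
  Thus $Z$ restricts along the units to a vector field $V$ on $\tM$, and both
  $s$ and $t$ project $Z$ to $V$. If $\gamma(0)$ and $\eta(0)$ are composable,
  then $s\circ\gamma$ and $t\circ\eta$ are integral curves of $V$ with the same
  initial point, so they coincide. Finally,
  $(\gamma\eta)'=Z_\gamma Z_\eta=Z_{\gamma\eta}$ by \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\varphi^r$ be the flow of the Gray vector field $Z$. Since $dp(Z)=1$ and
  $G$ is compact,
  \begin{equation}\label{eq:complete}
    \varphi^r(g,\tau)\ \text{ is defined whenever }\ \tau+r\in I.
  \end{equation}
  Hence $\varphi^\tau$ maps $G_0$ diffeomorphically onto $G_\tau$, with inverse
  $\varphi^{-\tau}$, and
  \[
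    \Psi:G\times I\to\tG,\qquad \Psi(g,\tau):=\varphi^\tau(g,0)
  \]
  is a diffeomorphism that commutes with $p$ and is the identity on $G_0$. Give
  its domain the product groupoid structure. By Proposition \ref{prop:mult},
  both $\Psi$ and $\Psi^{-1}$ preserve composability and products, so $\Psi$ is
  an isomorphism of Lie groupoids. For $v\in TG_0$ and $c\in\R$ we have
  \[
    d\Psi(v,c\,\partial_\tau)=d\varphi^\tau(v)+cZ.
  \]
  As $Z$ lies in $\tH$ and $\varphi^\tau$ preserves $\tH$ by Lemma
  \ref{lem:flow}, this vector lies in $\tH$ exactly when $v\in H$. So
  $\tilde\Phi:=\Psi^{-1}$ trivializes the deformation.
\end{proof}

\begin{remark}\label{rmk:forms}
  The refinement for contact forms in \cite[Theorem 3.3]{AngSalSep} can be read
  off from Corollary \ref{cor:main}. Let $\sigma:G\to\{\pm1\}$ be a Lie
  groupoid homomorphism, and consider the equation
  \begin{equation}\label{eq:sigma}
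    m^*\alpha=\pr_1^*\alpha+(\pr_1^*\sigma)\,\pr_2^*\alpha
  \end{equation}
  for a contact form $\alpha$ with multiplicative kernel. If $\alpha$ and
  $a\alpha$ both satisfy it, then comparing the coefficients of the independent
  forms $\pr_1^*\alpha$ and $\pr_2^*\alpha$ gives $a(g)=a(gh)=a(h)$. So $a$ is
  the pullback by $t$ of a function that is constant on orbits.

  Now suppose that $H_\tau=\ker\alpha_\tau$ for a smooth family of solutions of
  \eqref{eq:sigma}, and set $\Psi_\tau:=\Phi_\tau^{-1}$. Then
  $\Psi_\tau^*\alpha_\tau=a_\tau\alpha_0$, and continuity in $\tau$ gives
  $a_\tau>0$ and $\sigma\circ\Psi_\tau=\sigma$. Hence $a_\tau\alpha_0$ solves
  \eqref{eq:sigma}, and $a_\tau=e^{t^*f_\tau}$ with $f_\tau$ constant on orbits.
\end{remark}

\section{Non-compact contact groupoids}\label{sec:noncompact}

Compactness entered the proof only through \eqref{eq:complete}. In this section
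we derive \eqref{eq:complete} from a weaker assumption, and we show by an
example that properness is not enough.

\subsection{Compactly generated groupoids}

We say that $G$ is {\bf compactly generated} if there is a compact set
$C\subseteq G$ such that every arrow is a finite product of elements of $C$ and
their inverses.

\begin{theorem}\label{thm:noncompact}
  Corollary \ref{cor:main} holds for every compactly generated Lie groupoid $G$.
  In particular, it holds if $M$ is compact and the source fibers of $G$ are
  connected.
\end{theorem}

\begin{proof}
  It suffices to check \eqref{eq:complete} for the deformation of Example
  \ref{ex:family}. Let $J\subset I$ be a compact interval. There is
  $\varepsilon>0$ such that the integral curves of $Z$ starting in the compact
  set $C\times J$ are defined on $[-\varepsilon,\varepsilon]$. Every point of
  $G\times J$ is a product of points of $C\times J$ and their inverses, so by
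  Proposition \ref{prop:mult} the same $\varepsilon$ works on all of
  $G\times J$. An integral curve can therefore be extended by time
  $\varepsilon$ in both directions as long as it lies over $J$. Since $dp(Z)=1$
  and $J$ is arbitrary, \eqref{eq:complete} follows.

  For the last assertion, let $G'$ be the subgroupoid generated by a compact
  neighborhood of the units. The cosets $G'g$ partition each source fiber into
  open subsets. If the source fibers are connected, it follows that $G'=G$.
\end{proof}

\begin{remark}
  The proof of Proposition \ref{prop:mult} shows that $K(\tH)$ is a
  multiplicative Ehresmann connection for $p$ in the sense of Lau and
  M\u{a}rcu\c{t} \cite{LM}, who also characterize such connections by the
  behavior of their horizontal paths. In the source-connected case,
  \eqref{eq:complete} can alternatively be deduced from their completeness
  criterion \cite[Theorem 1.2]{LM}.
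\end{remark}

\subsection{A proper groupoid on which stability fails}

\begin{example}
  Consider $G=\R^2\times S^1\times\R^2$ over $\R^2$, with
  $t(x,\theta,y)=x$, $s(x,\theta,y)=y$ and
  $(x,\theta,y)(y,\theta',z)=(x,\theta+\theta',z)$. This groupoid is proper,
  transitive and source-connected. Choose a smooth family of primitives
  $\lambda_\tau$ of the area forms
  $\omega_\tau:=e^{-\tau^2|x|^2}dx_1\wedge dx_2$, and set
  \[
    \alpha_\tau:=d\theta+t^*\lambda_\tau-s^*\lambda_\tau.
  \]
  These are contact forms that satisfy \eqref{eq:sigma} with $\sigma\equiv1$,
  and their kernels are multiplicative. Suppose that an automorphism $\Psi$ of
  $G$, covering $\psi:\R^2\to\R^2$, satisfies $\Psi^*\alpha_\tau=a\alpha_0$. By
  the first part of Remark \ref{rmk:forms} and transitivity, $a$ is a non-zero
  constant. Differentiating and restricting to a source fiber, we find
  $\psi^*\omega_\tau=a\omega_0$. This is impossible for $\tau\neq0$, since
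  $\omega_\tau$ has finite total area and $\omega_0$ does not.
\end{example}

\end{document}
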